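# Pyramidal growth and the Gubeladze–Michałek cone conjecture in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every inclusion of rational polyhedral cones factors into finitely many steps, each adding one lattice vector at lattice height one over a single facet, or forming a unimodular pyramid. This proves the cone conjecture of Gubeladze and Michałek in every dimension, in a strengthened form. We also prove that every polytope can be built from any polytope inside it by stacking finitely many pyramids while preserving convexity. This disproves Gubeladze's conjecture that such a construction is not always possible in dimension four. Both statements were previously known only up to dimension three.

## 1. Introduction

### 1.1. The problems and previous results

**Cones.** Let $\operatorname{Cones}(d)$ be the set of pointed rational polyhedral cones in $\mathbb R^d$. A proper inclusion $C\subset D$ is an *elementary extension* if
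$$D\cap\mathbb Z^d=(C\cap\mathbb Z^d)+\mathbb Z_+v$$
for a single vector $v$. Gubeladze and Michałek [GM] introduced the partial order generated by these extensions, in order to study the poset of normal polytopes of [BGM].

Their *cone conjecture* says that this order is the inclusion order ([GM, Conjecture 2.6], restated as [G2, Conjecture 3.1(a)]). They proved it for $d\le3$, proved that the poset is connected for all $d$, and reported computations by Paffenholz supporting the case $d=4$. They left open even whether every cone can be reached from $\{0\}$.

They also asked whether *height 1 extensions* suffice ([GM, Question 2.3], [G2, §4]). These are the extensions in which $v$ has lattice distance one from every facet of $C$ visible from $v$.

**Polytopes.** An inclusion of polytopes $P\subset Q$ is a *pyramidal extension* if $\overline{Q\setminus P}$ is a pyramid meeting $P$ exactly in its base. Thus $Q$ is a pyramid over $P$, or arises by stacking a pyramid on a facet of $P$. The notion comes from Gubeladze's work on the $K$-theory of monoid rings.

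In [G1] he showed that pyramidal extensions generate the inclusion order in dimension at most three. In higher dimensions he treated two relaxations: "quasi-pyramidal" growth in dimension four, and transfinite growth, which allows limits, in all dimensions. He conjectured that pyramidal extensions do **not** generate the inclusion order in dimension four [G2, Conjecture 4.4(a)]. He also conjectured that quasi-pyramidal growth does generate it, with zero defect, in all dimensions [G2, Conjecture 4.4(b)].

I know of no later progress on these conjectures.

### 1.2. New results

**Theorem 1.** *Let $C\subseteq D$ be rational polyhedral cones in $\mathbb R^d$, not necessarily pointed or full-dimensional. There are rational polyhedral cones*
$$C=C_0\subset C_1\subset\dots\subset C_N=D,$$
*vectors $v_i\in\mathbb Z^d$, and integral linear forms $f_i$ such that*
$$C_i=C_{i-1}+\mathbb R_+v_i,\qquad C_{i-1}=C_i\cap\{f_i\le0\},\qquad f_i(v_i)=1 .$$
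*Consequently,*
$$C_i\cap\mathbb Z^d=(C_{i-1}\cap\mathbb Z^d)+\mathbb Z_+v_i .$$
*At each step, either the dimension increases and this sum is direct, or exactly one facet of $C_{i-1}$ is visible from $v_i$ and $v_i$ has lattice distance one from it.*

So the cone conjecture holds for every $d$. Between cones of equal dimension height 1 extensions suffice, and they can even be taken over one facet at a time.

**Theorem 2.** *Let $k\subseteq\mathbb R$ be a subfield, and let $P\subseteq Q$ be nonempty polytopes with vertices in $k^d$. There is a finite chain of pyramidal extensions from $P$ to $Q$ in which all polytopes have vertices in $k^d$. If $P$ and $Q$ are $d$-dimensional and have $n$ facets in total, then $n\,2^{n^d}$ extensions suffice.*

This disproves [G2, Conjecture 4.4(a)] and proves [G2, Conjecture 4.4(b)]. The bound does not depend on the coordinates of the polytopes.

Section 6 derives a factorization theorem for normal affine monoids and determines the homotopy type of the poset of nonzero cones. It also answers the remaining questions posed in [G1]. We do not address the homological finiteness statement [G2, Conjecture 3.1(b)].

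### 1.3. Method

We cut the region between two cones into *caps*, and mark a point $x$ in each cap. The main induction is on the number $c$ of defining inequalities, other than that of the base, which are not tight at $x$.

If $x$ is off the base, a rotating hyperplane splits the cap in two. One part has smaller $c$, and the other has $x$ on its base. If $x$ is on the base, we apply the theorem in the quotient by $x$. Over a field, all the resulting caps have smaller $c$.

Over $\mathbb Z$ the new marked points need not be integral. We therefore add an inner induction, a Euclidean algorithm on the value of one chosen inequality at $x$.

Rotating hyperplanes and induction through corner cones also appear in [G1, Lemmas 4.1 and 7.1]. The proofs below use no results from [G1] or [GM]. They need only basic polyhedral geometry and the existence of unimodular subdivisions of two-dimensional rational cones.

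## 2. Steps and caps

We treat two settings together.

* **Field setting.** $K$ is an ordered field and $V$ is a finite-dimensional $K$-vector space. All scalars, vectors and linear forms are called *integral*.
* **Lattice setting.** $K=\mathbb Q$ and $V=L\otimes\mathbb Q$ for a lattice $L$. The *integral* scalars, vectors and forms are those in $\mathbb Z$, $L$ and $\operatorname{Hom}(L,\mathbb Z)$.

Write $K_+=\{t\in K:t\ge0\}$. A *cone* is a subset of $V$ defined by finitely many homogeneous weak linear inequalities, which can always be chosen integral. Cones may contain lines and need not span $V$. By the Minkowski–Weyl theorem, sums and linear images of cones are cones.

In the lattice setting, a quotient of $V$ carries the image of $L$ as its lattice. In both settings, integral vectors of a quotient have integral lifts, and integral forms pull back to integral forms.

**Definition.** An inclusion of cones $C\subset D$ is a *step* with *data* $(v,f)$ if the vector $v$ and the form $f$ are integral and
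$$D=C+K_+v,\qquad C=D\cap\{f\le0\},\qquad f(v)=1 .$$
The *piece* of the step is $D\cap\{f\ge0\}$. We write $C\preceq D$ if a finite, possibly empty, chain of steps leads from $C$ to $D$.

Our goal is to show that $C\subseteq D$ implies $C\preceq D$.

**Lemma 2.1.** *Let $D$ be a cone, and let $v,f$ be integral with $f(v)=1$. Put $C=D\cap\{f\le0\}$ and $F=D\cap\{f=0\}$. Then $C\subset D$ is a step with data $(v,f)$ if and only if*
$$D\cap\{f\ge0\}=F+K_+v .$$

*Proof.* If the equality holds, then $v\in D$ and $D=C\cup(F+K_+v)$. Hence $D=C+K_+v$.

Conversely, suppose $D=C+K_+v$. Let $z=a+tv$ with $a\in C$, $t\ge0$ and $f(z)\ge0$. Since $f(z)=f(a)+t\le t$, the vector
$$z-f(z)v=a+(t-f(z))v$$
lies in $D$, and therefore in $F$. So $z\in F+K_+v$. The reverse inclusion is clear. ∎

The piece of a step is therefore $S\cap\{f\ge0\}$, where $S=F+Kv$. We call $S$ the *cylinder* of the step. It contains the line $Kv$ and is determined by the data and the piece.

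**Definition.** A *cap* is a pair $(X,f)$, where $X$ is a cone and $f$ is an integral form with $f\ge0$ on $X$. Its *base* is $X\cap\{f=0\}$. A *chain for* the cap is a chain of steps from its base to $X$. The cap is *good* if it has a chain.

An inclusion $C\subseteq D$ *splits into* the caps $(X_1,f_1),\dots,(X_s,f_s)$ if there are cones $C=E_0\subseteq\dots\subseteq E_s=D$ with
$$E_{i-1}=E_i\cap\{f_i\le0\},\qquad X_i=E_i\cap\{f_i\ge0\}.$$
A cap splits into given caps if the inclusion of its base does.

Every inclusion $C\subseteq D$ splits into caps. Indeed, write $C=\{f_1\le0,\dots,f_s\le0\}$ and take
$$E_i=D\cap\{f_{i+1}\le0,\dots,f_s\le0\}.\tag{1}$$
By the next lemma, it is therefore enough to prove that all caps are good.

**Lemma 2.2 (gluing).** *If $C\subseteq D$ splits into good caps, then $C\preceq D$. More precisely, chains for the caps combine to give a chain from $C$ to $D$ with the same total number of steps, the same data and the same pieces.*

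*Proof.* By concatenation, it suffices to treat one cap. So let
$$C=D\cap\{f\le0\},\qquad X=D\cap\{f\ge0\},\qquad F=D\cap\{f=0\},$$
and let $F=Z_0\subset\dots\subset Z_N=X$ be a chain of steps. Put $Y_i=C\cup Z_i$, so that $Y_0=C$ and $Y_N=D$.

We first show that $Y_i=C+Z_i$, so that $Y_i$ is a cone. Take $a\in C$ and $z\in Z_i$. If $f(a+z)\le0$, then $a+z\in C$. Otherwise $\theta=-f(a)/f(z)$ satisfies $0\le\theta<1$, and
$$a+z=(a+\theta z)+(1-\theta)z\in F+Z_i=Z_i .$$

Now let $(v,\varphi)$ be the data of $Z_{i-1}\subset Z_i$. Then $Y_i=Y_{i-1}+K_+v$. Since $v\in X\setminus F$, we have $f(v)>0$. For every $a\in C\setminus F$ there is therefore a $\theta>0$ with $a+\theta v\in F\subseteq Z_{i-1}$. This gives $\varphi(a)\le-\theta<0$.

Thus $\varphi$ is negative on $C\setminus F$, and consequently
$$Y_i\cap\{\varphi\le0\}=Y_{i-1},\qquad Y_i\cap\{\varphi\ge0\}=Z_i\cap\{\varphi\ge0\}.$$
So $Y_{i-1}\subset Y_i$ is a step with the same data and piece. ∎

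**Lemma 2.3 (sweeping).** *Let $X=R\cap\{f\ge0,\ g\ge0\}$, where $R$ is a cone and $f,g$ are integral forms. Let*
$$(\alpha_0,\beta_0)=(1,0),\quad(\alpha_1,\beta_1),\quad\dots,\quad(\alpha_s,\beta_s)=(0,1)$$
*be pairs of nonnegative integral scalars with $\alpha_{i-1}\beta_i-\alpha_i\beta_{i-1}>0$. Put $\psi_i=\alpha_if-\beta_ig$. Then $(X,f)$ splits into the caps $(X_i,\psi_{i-1})$, $1\le i\le s$, where*
$$X_i=R\cap\{\psi_{i-1}\ge0,\ \psi_i\le0\}.$$

*Proof.* Let $p=(f,g):V\to K^2$ and $e_i=(\beta_i,\alpha_i)$. The rays through $e_0,\dots,e_s$ divide the positive quadrant into consecutive sectors, and
$$\{\psi_{i-1}\ge0,\ \psi_i\le0\}=p^{-1}(K_+e_{i-1}+K_+e_i).\tag{2}$$
Put
$$E_i=X\cap\{\psi_i\le0\}=R\cap p^{-1}(K_+e_0+K_+e_i).$$
Then $E_0$ is the base and $E_s=X$. Moreover, $E_i\cap\{\psi_{i-1}\le0\}=E_{i-1}$ and $E_i\cap\{\psi_{i-1}\ge0\}=X_i$. ∎

## 3. Marked caps

A *marking* of a cap $(X,f)$ consists of a nonzero integral vector $x\in X$ and a presentation
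$$X=T\cap\{f\ge0,\ g_1\ge0,\dots,g_c\ge0\},\qquad Kx\subseteq T,\tag{3}$$
where $T$ is a cone and the $g_j$ are integral forms. The inequalities may be redundant. In the lattice setting, neither $x$ nor the forms need be primitive.

A cap has

* *type $\mathsf A(c)$* if it has a marking (3) with $f(x)=0$;
* *type $\mathsf B(c)$* if it has a marking (3) with $f(x)=1$.

If $g_j(x)=0$ for some $j$, we can *absorb* $g_j$ by replacing $T$ with $T\cap\{g_j\ge0\}$. This lowers $c$ by one.

**Lemma 3.1 (rotation).** *Let (3) be a marking of type $\mathsf B(c)$.*

1. *If $c=0$, the inclusion of the base in $X$ is a single step, with cylinder $T$.*
2. *If $c\ge1$ and $g_c(x)>0$, the cap splits into two caps. The first has type $\mathsf B(c-1)$, with $T$ replaced by its intersection with one half-space. The second has type $\mathsf A(c)$, with the same $T,g_1,\dots,g_c$ and $x$.*

*Proof.* (1) For $z\in X$, the vector $z-f(z)x$ lies in $T\cap\{f=0\}$, which is the base. Apply Lemma 2.1 with $v=x$.

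(2) Put $a=g_c(x)$ and $\psi=af-g_c$, so that $\psi(x)=0$. Apply Lemma 2.3 with $g=g_c$ and the pairs $(1,0),(a,1),(0,1)$. The two caps are
$$\big((T\cap\{\psi\le0\})\cap\{f\ge0,\ g_1\ge0,\dots,g_{c-1}\ge0\},\ f\big)$$
and
$$\big(T\cap\{\psi\ge0,\ g_1\ge0,\dots,g_c\ge0\},\ \psi\big).$$
Marking both with $x$ gives the stated types. ∎

For a marking of type $\mathsf A(c)$, both $T$ and $f$ descend to $V/Kx$. We call $\big((T/Kx)\cap\{f\ge0\},f\big)$ the *quotient cap*.

**Lemma 3.2 (localization).** *Let (3) be a marking of type $\mathsf A(c)$, and suppose that the quotient cap has a chain of $N$ steps. Then $(X,f)$ splits into $N$ caps $(X',\varphi)$, each of the form*
$$\begin{gathered}X'=S\cap\{\varphi\ge0,\ g_1\ge0,\dots,g_c\ge0\},\\ Kx+Ku\subseteq S,\qquad\varphi(x)=0,\qquad\varphi(u)=1,\end{gathered}\tag{4}$$
*with $u$ integral. Here $S$ is the preimage of the cylinder of the corresponding step in $V/Kx$.*

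*Proof.* Pull the chain back to $V$. This gives cones
$$T\cap\{f=0\}=T_0\subset\dots\subset T_N=T\cap\{f\ge0\}.$$
For the $i$-th step, let $\varphi_i$ be the pullback of its form, $u_i$ an integral lift of its vector, and $S_i$ the preimage of its cylinder. Then $\varphi_i(x)=0$, $\varphi_i(u_i)=1$ and $Kx+Ku_i\subseteq S_i$. Also
$$T_i\cap\{\varphi_i\le0\}=T_{i-1},\qquad T_i\cap\{\varphi_i\ge0\}=S_i\cap\{\varphi_i\ge0\}.$$
The cones $E_i=T_i\cap\{g_1\ge0,\dots,g_c\ge0\}$ give the required splitting. ∎

Suppose that in (4) we have $c\ge1$ and $g_j(x)>0$ for all $j$. Define
$$y=u+tx,\qquad t=\max_j\frac{-g_j(u)}{g_j(x)} .$$
Then
$$x,y\in X',\qquad\varphi(y)=1,\qquad g_j(y)=0\ \text{ for at least one }j.\tag{5}$$

## 4. Proof of Theorem 2

In this section we work in the field setting. The point $y$ is then integral. By (5) it marks the cap (4), and absorbing a form that vanishes at $y$ shows that this cap has type $\mathsf B(c-1)$. This closes the induction. We give the details together with the count of steps.

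A cap $(X,f)$ has *size at most $n$* if $X$ is defined by $f\ge0$ and at most $n$ further inequalities. A step has *size at most $n$* if its cylinder is defined by at most $n$ inequalities. Set
$$N_0(n)=0,\qquad N_e(n)=\big(1+N_{e-1}(n)\big)^n .$$
These numbers are nondecreasing in $n$. Induction on $e$ gives
$$1+N_e(n)\le2^{(n+1)^{e-1}}\qquad(e\ge1).\tag{6}$$

**Proposition 4.1.** *If $\dim V=e$, every cap of size at most $n$ has a chain of at most $N_e(n)$ steps, each of size at most $n$.*

*Proof.* We induct on $e$, for all $n$ simultaneously. The case $e=0$ is trivial. Let $e\ge1$ and put $M=1+N_{e-1}(n)$.

*Claim.* Let $0\le c\le n$. Suppose that a cap has a marking (3) of type $\mathsf B(c)$ in which $T$ is defined by at most $n-c$ inequalities. Then it has a chain of at most $M^c$ steps, each of size at most $n$.

We prove the claim by induction on $c$. For $c=0$ it is Lemma 3.1(1). Let $c\ge1$. If some $g_j(x)=0$, absorb $g_j$ and use the claim for $c-1$.

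Otherwise apply Lemma 3.1(2). The first of the two resulting caps satisfies the hypothesis of the claim for $c-1$.

The second has a quotient cap of size at most $n-c$. By induction on $e$, that quotient cap has a chain of at most $M-1$ steps of size at most $n-c$. Lemma 3.2 therefore splits the second cap into at most $M-1$ caps (4), with each $S$ defined by at most $n-c$ inequalities. Mark each of these with its point $y$, and absorb a form $g_j$ vanishing at $y$. Each then satisfies the hypothesis of the claim for $c-1$.

Altogether we have at most $M$ caps to which the claim for $c-1$ applies. Lemma 2.2 preserves the number of steps and their cylinders, so the claim follows.

Finally, let $(X,f)$ be any cap of size at most $n$. If $f$ vanishes on $X$, the empty chain works. Otherwise choose $x\in X$ with $f(x)=1$, and apply the claim with $T=V$ and some $c\le n$. ∎

*Proof of Theorem 2.* Take $K=k$, and let $C\subseteq D$ be the cones in $k^{d+1}$ generated by the vertices of $P\times\{1\}$ and $Q\times\{1\}$. By (1), Lemma 2.2 and Proposition 4.1, we have $C\preceq D$.

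Extend scalars to $\mathbb R$. Every cone in the chain lies between $C$ and $D$, so it is the cone over a nonempty polytope with vertices in $k^d$. By Lemma 2.1, two consecutive polytopes $P'\subset P''$ satisfy
$$P'=P''\cap\{f\le0\},\qquad P''\cap\{f\ge0\}=\operatorname{conv}(F,w),$$
where $f$ is an affine function, $F=P''\cap\{f=0\}$ and $f(w)>0$. The set $F$ is nonempty because $P'$ is nonempty. Hence $\overline{P''\setminus P'}$ is the pyramid with base $F$ and apex $w$, and it meets $P'$ in $F$. So the extension is pyramidal.

Suppose $P$ and $Q$ are $d$-dimensional with $n$ facets in total. Then (1) gives at most $n$ caps of size at most $n-1$. By (6), each needs at most $N_{d+1}(n-1)<2^{n^d}$ steps. ∎

## 5. Proof of Theorem 1

We now work in the lattice setting. The point $y$ in (5) is rational but usually not integral, and clearing its denominator destroys the condition $\varphi(y)=1$. We need a second induction parameter.

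For integers $c\ge1$ and $q\ge0$, a cap has *type $\mathsf A(c,q)$*, respectively *$\mathsf B(c,q)$*, if it has a marking of type $\mathsf A(c)$, respectively $\mathsf B(c)$, with
$$g_c(x)\le q .$$
No bound is placed on the other values $g_j(x)$.

**Lemma 5.1 (Euclidean step).** *Let $(X',\varphi)$ be a cap as in (4), with $c\ge1$ and $g_j(x)>0$ for all $j$. Put $q=g_c(x)$. Then $(X',\varphi)$ splits into caps, each of type $\mathsf A(c-1)$, $\mathsf A(c,q-1)$ or $\mathsf B(c,q-1)$.*

*Proof.* Put
$$g=g_c,\qquad R=S\cap\{g_1\ge0,\dots,g_{c-1}\ge0\},$$
$$\Pi=\mathbb Qx+\mathbb Qu,\qquad\Lambda=\mathbb Zx+\mathbb Zu .$$
Thus $X'=R\cap\{\varphi\ge0,\ g\ge0\}$, $\Pi\subseteq S$ and $\Lambda\subseteq L$.

The map $p=(\varphi,g)$ sends $x$ to $(0,q)$ and $u$ to $(1,g(u))$. So it restricts to an isomorphism $\Pi\to\mathbb Q^2$, and $p(\Lambda)$ has index $q$ in $\mathbb Z^2$.

Take $y$ as in (5). Write $g(y)=\alpha/\beta$ in lowest terms, with $\alpha\ge0$ and $\beta\ge1$. The plane cone spanned by $(1,0)$ and $(\alpha,\beta)$ has a unimodular subdivision [F, §2.6]. That is, there are pairs of nonnegative integers
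$$(1,0)=(\alpha_0,\beta_0),\ \dots,\ (\alpha_r,\beta_r)=(\alpha,\beta)$$
with
$$\alpha_{i-1}\beta_i-\alpha_i\beta_{i-1}=1\qquad(1\le i\le r).\tag{7}$$
If $\alpha=0$, the last pair is $(0,1)$. If $\alpha>0$, append the pair $(\alpha_{r+1},\beta_{r+1})=(0,1)$.

Lemma 2.3 now splits $(X',\varphi)$ into caps $(X_i,\psi_{i-1})$, where $\psi_i=\alpha_i\varphi-\beta_ig$. We determine their types.

*The cap with $i=r+1$.* This cap occurs only when $g(y)>0$. By (5), we then have $g_j(y)=0$ for some $j<c$. We also have $\psi_r(y)=0$ and
$$y\in X_{r+1}=S\cap\{\psi_r\ge0,\ g_1\ge0,\dots,g_c\ge0\}.$$
Mark the cap with a positive multiple of $y$ that lies in $L$, and absorb $g_j$. The cap has type $\mathsf A(c-1)$.

*The caps with $i\le r$.* Put $f'=\psi_{i-1}$ and $g'=-\psi_i$, so that
$$X_i=S\cap\{f'\ge0,\ g_1\ge0,\dots,g_{c-1}\ge0,\ g'\ge0\}.\tag{8}$$
In the notation of Lemma 2.3, $p(x)=qe_0$ and $p(y)=e_r/\beta$. The sector spanned by $e_{i-1},e_i$ lies in the sector spanned by $e_0,e_r$. By (2) and the injectivity of $p$ on $\Pi$,
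$$\Pi\cap\{f'\ge0,\ g'\ge0\}\ \subseteq\ \mathbb Q_+x+\mathbb Q_+y\ \subseteq\ X'\ \subseteq\ R .$$
Hence every nonzero $x'\in\Lambda$ with $f'(x')\ge0$ and $g'(x')\ge0$ lies in $X_i$. Since $\mathbb Qx'\subseteq\Pi\subseteq S$, any such $x'$ together with (8) is a marking of $(X_i,f')$, with $g'$ as its last form.

By (7), the map $p'=(f',g')$ is the composite of $p$ with a matrix in $SL_2(\mathbb Z)$. So $p'(\Lambda)$ also has index $q$ in $\mathbb Z^2$. By the Hermite normal form, it has a basis
$$(0,b),\quad(m,a),\qquad\text{with }m,b\ge1,\quad mb=q,\quad0\le a<b .$$

* If $m>1$, choose $x'\in\Lambda$ with $p'(x')=(0,b)$. Since $b<q$, the cap has type $\mathsf A(c,q-1)$.
* If $m=1$, choose $x'\in\Lambda$ with $p'(x')=(1,a)$. Since $a<q$, the cap has type $\mathsf B(c,q-1)$. ∎

**Proposition 5.2.** *In the lattice setting, every cap is good.*

*Proof.* We induct on $\dim V$, the case $V=0$ being trivial. We may thus assume that all quotient caps are good, so that Lemma 3.2 applies to every cap of type $\mathsf A(c)$. We use Lemma 2.2 throughout.

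We first show, by induction on $c$, that all caps of types $\mathsf A(c)$ and $\mathsf B(c)$ are good.

Caps of type $\mathsf B(0)$ are good by Lemma 3.1(1). By Lemma 3.2, a cap of type $\mathsf A(0)$ splits into caps which, marked with $u$, have type $\mathsf B(0)$. So it is good too.

Let $c\ge1$, and assume that caps of types $\mathsf A(c-1)$ and $\mathsf B(c-1)$ are good. We show by induction on $q$ that caps of types $\mathsf A(c,q)$ and $\mathsf B(c,q)$ are good. For $q=0$, absorb $g_c$. Now let $q\ge1$.

1. Consider a cap of type $\mathsf A(c,q)$. If some $g_j(x)=0$, it has type $\mathsf A(c-1)$. Otherwise Lemma 3.2 splits it into caps (4), with the same $x$ and $g_j$. Lemma 5.1 splits each of these into caps of types $\mathsf A(c-1)$, $\mathsf A(c,q-1)$ and $\mathsf B(c,q-1)$. These are good by induction.

2. Consider a cap of type $\mathsf B(c,q)$. If $g_c(x)=0$, it has type $\mathsf B(c-1)$. Otherwise Lemma 3.1(2) splits it into a cap of type $\mathsf B(c-1)$ and a cap of type $\mathsf A(c,q)$. The first is good by induction, and the second by item 1.

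In any marking, $g_c(x)$ is a nonnegative integer. So this covers all caps of types $\mathsf A(c)$ and $\mathsf B(c)$, and completes the induction on $c$.

Now let $(X,f)$ be any cap. If its base is not $\{0\}$, the base contains a nonzero integral vector. Taking $T=V$, the cap has type $\mathsf A(c)$ for some $c$, so it is good.

If the base is $\{0\}$ and $X\ne\{0\}$, then $X$ is pointed. Choose a complete flag of faces
$$\{0\}=F_0\subset F_1\subset\dots\subset F_\ell=X .$$
The primitive generator $v$ of the ray $F_1$ admits an integral form $\varphi$ with $\varphi(v)=1$. So $F_0\subset F_1$ is a step. For $i\ge2$, an integral supporting form makes $F_i$ a cap with the nonzero base $F_{i-1}$. Hence $F_{i-1}\preceq F_i$, and therefore $\{0\}\preceq X$. ∎

*Proof of Theorem 1.* Apply (1), Lemma 2.2 and Proposition 5.2 with $L=\mathbb Z^d$, and extend scalars to $\mathbb R$. This gives the chain. It remains to verify the last two assertions for a single step $C\subset D$ with data $(v,f)$.

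Let $z\in D\cap\mathbb Z^d$. If $f(z)\le0$, then $z\in C$. Otherwise $f(z)$ is a positive integer, and $z-f(z)v\in C\cap\mathbb Z^d$ by Lemma 2.1. Thus
$$D\cap\mathbb Z^d=(C\cap\mathbb Z^d)+\mathbb Z_+v .$$

If $f$ vanishes on $C$, the dimension increases and the sum is direct.

Otherwise choose $a\in C$ with $f(a)<0$. Then $a-f(a)v\in C$, so $C$ and $D$ have the same linear span. Within this span, $C$ is defined by the inequalities of $D$, which $v$ satisfies, and by $f\le0$, which $v$ violates. The latter inequality is irredundant because $C\ne D$. So $C\cap\{f=0\}$ is a facet of $C$, and it is the only facet visible from $v$. The lattice distance is one because $f$ is integral and $f(v)=1$. ∎

Theorem 1 admits no bound in terms of the dimension and the number of facets. Each step adds only one monoid generator, whereas the lattice points of the cone spanned by $(1,0)$ and $(1,m)$ need $m+1$ generators.

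## 6. Consequences

### 6.1. Normal monoids and toric algebras

**Corollary 6.1.** *Let $M\subseteq M'$ be normal affine monoids such that $\operatorname{gp}(M')/\operatorname{gp}(M)$ is torsion-free. There is a chain of normal affine monoids*
$$M=M_0\subset\dots\subset M_N=M',\qquad M_i=M_{i-1}+\mathbb Z_+v_i .$$
*It can be chosen so that, for every commutative ring $R$, each $R[M_{i-1}]\subset R[M_i]$ is the inclusion of the Rees algebra of a filtration by monomial ideals into its extended Rees algebra.*

In particular, every toric birational morphism of normal affine toric varieties factors into morphisms of this one kind.

*Proof.* Put $L=\operatorname{gp}(M')$. The hypotheses imply that $M$ and $M'$ are the sets of points of $L$ in two nested rational cones. Theorem 1 gives the chain, and its monoids are finitely generated by Gordan's lemma.

Consider a step $C\subset D$ with data $(v,f)$, and write $\chi^z$ for the monomial with exponent $z$. Put $F=D\cap\{f=0\}$, $A=R[F\cap L]$ and $t=\chi^{-v}$. For $n\in\mathbb Z$, let $I_n\subseteq A$ be spanned by the monomials $\chi^b$ with $b\in F\cap L$ and $b-nv\in D$. These ideals form a decreasing multiplicative filtration, with $I_n=A$ for $n\le0$.

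For every $z\in D$ we have $z-f(z)v\in F$. This is Lemma 2.1 if $f(z)\ge0$, and follows from $v\in D$ otherwise. Grading by $-f$ therefore gives
$$R[C\cap L]=\bigoplus_{n\ge0}I_nt^n,\qquad R[D\cap L]=\bigoplus_{n\in\mathbb Z}I_nt^n .\qquad∎$$

### 6.2. The topology of the poset of cones

Theorem 1 makes [GM, Theorem 5.1] unconditional. It also gives the homotopy type anticipated in the remark following that theorem. A related conditional nerve argument appears in [G2, §3.3].

**Corollary 6.2.** *The order complex of $\operatorname{Cones}(d)\setminus\{0\}$ is homotopy equivalent to $S^{d-1}$.*

*Proof.* By Theorem 1, the order is inclusion. For each rational ray $\rho$, take the order complex of the pointed cones containing $\rho$. These subcomplexes cover the whole complex. Finitely many of them intersect exactly when their rays span a pointed cone. That cone is then the least element of the intersection, so the intersection is contractible.

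Now cover the unit sphere of the dual space by the open hemispheres of forms positive on $\rho\setminus\{0\}$. This cover has the same nerve, and its nonempty finite intersections are contractible. Apply the nerve theorem to both covers ([B, Theorem 10.6], [H, Corollary 4G.3]). ∎

### 6.3. The remaining questions of [G1]

**Quasi-pyramidal growth.** By [G1, Definition 1.2], a chain of pyramidal extensions is a quasi-pyramidal growth of defect zero. Hence Theorem 2 proves [G2, Conjecture 4.4(b)].

**Exhausting the ball.** Gubeladze asked whether the open unit ball is the union of a pyramidally growing sequence of polytopes starting at the origin. It is. Take any increasing exhaustion by rational polytopes starting at the origin, and apply Theorem 2 to consecutive members.

**Irrational polytopes.** He also asked whether pyramidal growth from a rational polytope always yields a rationally realizable combinatorial type. It does not. Every full-dimensional polytope contains a rational simplex, and grows from it by Theorem 2. This includes the polytopes with no rational realization, which exist already in dimension four [R].

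**Strict stacking.** Finally, he asked whether transfinite growth is unchanged if one allows only stackings that preserve all faces of codimension two. The answer is no, already in the plane.

To see this, write $P\sqsubseteq Q$ if $P\subseteq Q$ and, whenever both are two-dimensional, every vertex of $P$ is a vertex of $Q$. This partial order contains the restricted stackings.

Suppose that polygons $P_0\sqsubseteq P_1\sqsubseteq\cdots$ converge to a polygon $Q$. Every interior point of $Q$ is interior to $P_j$ for all large $j$, so all vertices of all the $P_i$ lie on $\partial Q$. Each edge of $Q$ contains at most two of these vertices. Hence the sequence stabilizes.

It follows that $\sqsubseteq$ is closed under limits of ascending sequences, so it contains the transfinite completion of restricted stacking. But $\sqsubseteq$ is not the inclusion order, whereas unrestricted growth is, by Theorem 2.

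## References

Statement numbers in [G1], [G2] and [GM] refer to the arXiv versions.

[B] A. Björner, *Topological methods*, in: Handbook of Combinatorics, Elsevier, 1995, 1819–1872.

[BGM] W. Bruns, J. Gubeladze and M. Michałek, *Quantum jumps of normal polytopes*, Discrete Comput. Geom. 56 (2016), 181–215.

[F] W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.

[G1] J. Gubeladze, *The pyramidal growth*, arXiv:2002.08520.

[G2] J. Gubeladze, *Normal polytopes: between discrete, continuous, and random*, arXiv:2206.06306.

[GM] J. Gubeladze and M. Michałek, *The poset of rational cones*, Pacific J. Math. 292 (2018), 103–115; arXiv:1606.02083.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[R] J. Richter-Gebert, *Realization Spaces of Polytopes*, Lecture Notes in Mathematics 1643, Springer, 1996.
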